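\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RT}{\mathrm{RT}_{\mathrm{odd}}}
\newcommand{\wt}{\mathrm{wt}}

\title{Optimal words avoiding repetitions in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kao, Rampersad, Shallit, and Silva used the paperfolding words to obtain
uncountably many words over four letters with no squares in arithmetic
progressions of odd difference. They conjectured that the orbit closures of
these words contain every such word, and that no exponent below $2$ is
avoidable in this sense over four letters. We prove both conjectures. We also
show that the least alphabet over which $(1+2^{-s})$-powers are avoidable in
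progressions of odd difference has exactly $2^{s+2}$ letters, and that the
repetition threshold for such progressions is $1+2^{-s}$ over $k$ letters
whenever $3\cdot2^s\le k<4\cdot2^s$. Finally, we show that the Thue threshold
of the integer lattice is $2$ in every dimension.
\end{abstract}

\section{Introduction}

Thue \cite{Thu06} showed that squares are avoidable over three letters.
Dejean \cite{Dej72} asked for the infimum of the avoidable exponents over $k$
letters, now called the repetition threshold, and the last cases of her
conjecture were settled by Currie and Rampersad \cite{CR11} and by Rao
\cite{Rao11}. In this paper we consider these problems when the repetitions
must be avoided along every arithmetic progression of odd difference.

By van der Waerden's theorem, some differences have to be excluded. Carpi
\cite{Car88} proved that it suffices to exclude the multiples of a prime $p$:
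for each $s\ge0$, some infinite word over a finite alphabet avoids
$(1+p^{-s})$-powers in all the remaining progressions. For $p=2$ and $s=0$ he
used four letters. Kao, Rampersad, Shallit, and Silva \cite{KRSS08} derived
Carpi's word from the ordinary paperfolding word and showed that every
paperfolding word gives a word with the same property. They conjectured that
there are essentially no others. They also conjectured that no exponent $r<2$
is avoidable in progressions of odd difference over four letters, and checked
this by computer for $r\le7/4$. We prove both conjectures in
Sections~\ref{sec:fold} and~\ref{sec:squares}, by way of a new characterization
of the paperfolding words. The proofs require no computer search.

Related work has mostly concerned finitely many differences. Currie and Simpson
\cite{CS02} and Grytczuk, Kozik, and Witkowski \cite{GKW11} considered all
differences up to a given bound. Currie, Harju, Ochem, and Rampersad
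\cite{CHOR19} and Del\'epine, Ochem, and Rosenfeld \cite{DOR26} studied ternary
words that are squarefree along prescribed progressions. In
Section~\ref{sec:frac} we keep all odd differences and find, for every $s$, the
optimal alphabet size in Carpi's theorem with $p=2$. We deduce the exact
repetition threshold for the upper half of the alphabet sizes between any two
consecutive powers of $2$. For the other sizes above $4$ we obtain only bounds.

Carpi's motivation was to label the integer lattice so that no line contains a
repetition. Grytczuk \cite{Gry08} asked how few letters suffice for this if one
need only avoid powers of some fixed exponent. The bound $4$ was obtained for
the plane in \cite{KRSS08}. In Section~\ref{sec:dim} we show that the answer is
$2$ in every dimension.

\section{Definitions and notation}

An \emph{infinite word} is a map ${\bf w}$ from $\mathbb N=\{0,1,\ldots\}$ to a
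finite alphabet, and a \emph{two-sided word} is such a map on $\mathbb Z$. We
write $w(x)$ for the letter in position $x$. A \emph{subword} is a finite block
of consecutive letters. The \emph{orbit closure} of ${\bf w}$ consists of the
infinite words all of whose prefixes are subwords of ${\bf w}$.

A word of length $q+\ell$ with period $q$, where $\ell\ge1$, is a
\emph{repetition of exponent} $1+\ell/q$. It is a \emph{square} if $\ell=q$. It
occurs \emph{in an odd progression} of ${\bf w}$ if, for some $x$ and some odd
$d$,
\[
w(x+id)=w(x+id+qd)\qquad(0\le i<\ell).
\]
Reversal preserves periods, so we may allow $d$ to be negative. We say that
${\bf w}$ \emph{avoids $r$-powers} (resp.\ \emph{$r^+$-powers}) \emph{in odd
progressions} if every such repetition has exponent less than $r$ (resp.\ at
most $r$). The \emph{threshold} $\RT(k)$ is the infimum of the $r$ for which
some infinite word over $k$ letters avoids $r$-powers in odd progressions.

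If ${\bf w}$ is an infinite word and $t_n\to\infty$, then a subsequence of the
shifts $x\mapsto w(x+t_n)$ converges pointwise to a two-sided word. Such a
\emph{two-sided limit} avoids every repetition that ${\bf w}$ avoids.

For an integer $x\ne0$, we denote by $\lambda(x)$ the largest power of $2$
dividing $x$. We count $1$ as a power of $2$.

\section{Paperfolding words}\label{sec:fold}

A word ${\bf f}$ over $\{0,1\}$ \emph{alternates} on a residue class modulo $m$
if $f(x+m)\ne f(x)$ for every position $x$ in that class. A \emph{paperfolding
word} is an infinite binary word that, for each $j\ge0$, alternates on the class
of $2^j-1$ modulo $2^{j+1}$. Its letters in the positions $2^j-1$ may be chosen
freely.

The following theorem combines results of Allouche and Bousquet-M\'elou
\cite{AB94} and of Avgustinovich, Fon-Der-Flaass, and Frid \cite{AFF03}; see
\cite[Theorems~1 and~8]{KRSS08}.

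\begin{theorem}\label{known}
Every square in an odd progression of a paperfolding word has period $1$, $3$,
or $5$.
\end{theorem}

Call a binary word \emph{admissible} if it has no square of even period in an
odd progression. We shall prove a converse to Theorem~\ref{known}.

\begin{theorem}\label{binary}
An infinite binary word is admissible if and only if it belongs to the orbit
closure of a paperfolding word.
\end{theorem}

Call $y$ a \emph{centre} of ${\bf f}$ if $f(y-1)=f(y+1)$. If none of
$y+1,\ldots,y+6$ is a centre, then $f(y)\cdots f(y+7)$ is a square of period
$4$. Thus an admissible word has infinitely many centres, and consecutive
centres are at distance at most $6$. We first treat two-sided words.

\begin{proposition}\label{twosided}
An admissible two-sided word alternates on the even positions or on the odd
positions.
\end{proposition}

\begin{proof}
Let ${\bf f}$ be such a word, and put $g(x)=(f(x)+\lfloor x/2\rfloor)\bmod2$.
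For odd $d$, we have $g(x)\ne g(x+2d)$ exactly when $f(x)=f(x+2d)$. The
following rules hold for all $x$ and all odd $d$.
\begin{itemize}
\item[(A)] If $g(x)\ne g(x+2d)$, then $g(x-d)=g(x+d)=g(x+3d)$.
\item[(B)] The word $g(x)g(x+2d)g(x+4d)g(x+6d)$ is neither $0101$ nor $1010$.
\item[(C)] No odd progression of ${\bf g}$ contains a square of period
divisible by $4$.
\end{itemize}
Rule (A) holds because ${\bf f}$ has no square of period $2$ in an odd
progression, and (C) holds because $\lfloor x/2\rfloor\bmod2$ has period $4$.
If (B) failed, then (A) would give $g(x+d)=g(x+3d)=g(x+5d)=g(x+7d)$, and the
positions $x,x+d,\ldots,x+7d$ would violate (C). All three rules are preserved
by translation, by reflection, and by complementing ${\bf g}$ on one parity
class. We indicate an application of (A) by writing $[x,x+2d]$.

We must show that all centres have the same parity. Suppose not. Then two
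consecutive centres are at distance $1$, $3$, or $5$, and (A) excludes
distance $1$. We consider the other two cases.

\medskip
Case 1: the distance is $3$. After translating and complementing, we have
\begin{equation}\label{P}
g(0)=g(5)=1,\qquad g(2)=g(3)=0.
\end{equation}
We show that (\ref{P}) and the three rules force $g(7)=g(8)=0$ and $g(10)=1$.
Reading row by row, we have
\[
\begin{array}{rl@{\qquad}rl}
{[0,2]}:&g(-1)=g(1)=g(3)=0, & {[3,5]}:&g(2)=g(4)=g(6)=0,\\
{[0,6]}:&g(-3)=g(3)=g(9)=0, & {[-1,5]}:&g(-4)=g(2)=g(8)=0.
\end{array}
\]
If $g(10)=0$, we obtain in addition
\begin{equation}\label{more}
\begin{array}{rl}
{[0,10]}:&g(-5)=g(5)=g(15)=1,\\
{[-5,-3]}:&g(-6)=g(-4)=g(-2)=0,\\
{[-5,1]}:&g(-8)=g(-2)=g(4)=0,\\
{[9,15]}:&g(6)=g(12)=g(18)=0,\\
{[0,18]}:&g(-9)=g(9)=g(27)=0.
\end{array}
\end{equation}

Suppose that $g(7)=1$. Then $[7,9]$ gives $g(10)=0$, so (\ref{more}) holds.
The positions $-5,1,7$ carry $101$, so (B) gives $g(-11)=g(13)=1$. Next
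$[-11,-9]$ gives $g(-10)=g(-8)=0$, and $[-10,0]$ gives $g(-15)=g(5)=1$. The
positions $-15,-1,13,27$ now carry $1010$, contrary to (B). Thus (\ref{P})
implies $g(7)=0$.

Suppose that $g(10)=0$. By (\ref{more}), the reflection $x\mapsto g(-x)$ also
satisfies (\ref{P}), so $g(-7)=0$. Then $[-7,15]$ gives $g(-18)=g(4)=g(26)=0$,
and $[-18,0]$ gives $g(-27)=g(9)=0$. Rule (B) at $-27,-13,1,15$ gives
$g(-13)=0$, and $[0,26]$ gives $g(13)=0$. Rule (B) at $9,11,13,15$ gives
$g(11)=0$. Hence ${\bf g}$ vanishes at $6,7,\ldots,13$, contrary to (C).

It follows that $x\mapsto g(x+5)$ satisfies (\ref{P}) too. By induction,
$g(0)g(1)\cdots=(10000)^\omega$. This word contains a square of period $20$,
contrary to (C).

\medskip
Case 2: the distance is $5$. We may take the two centres to be $1$ and $6$.
There is no centre between them, so after complementing we have
\begin{equation}\label{Q}
g(0)g(1)\cdots g(7)=10000001.
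\end{equation}
Applying $[5,7]$, $[0,6]$, $[1,7]$, $[0,10]$, and $[-3,7]$ in turn, we obtain
\[
g(8)=0,\quad g(-3)=g(9)=0,\quad g(10)=0,\quad g(15)=0,\quad g(12)=0.
\]
Rule (B) at $5,7,9,11$ gives $g(11)=0$.

Suppose that $g(14)=0$. Then (C) at $8,9,\ldots,15$ gives $g(13)=1$. Next
$[0,14]$ gives $g(21)=g(7)=1$, then $[11,21]$ gives $g(26)=g(6)=0$, and then
$[0,26]$ gives $g(-13)=g(13)=1$. Rule (B) at $-13,-3,7,17$ gives $g(17)=1$.
The positions $11,13,15,17$ now carry $0101$, contrary to (B).

Hence $g(14)=1$, and $[12,14]$ gives $g(13)=0$. Thus $x\mapsto g(x+7)$
satisfies (\ref{Q}) too. By induction, $g(0)g(1)\cdots=(1000000)^\omega$, which
contains a square of period $28$, contrary to (C).
\end{proof}

For infinite words we must also rule out an exceptional prefix.

\begin{proposition}\label{onesided}
An admissible infinite word ${\bf f}$ alternates on one parity class, and its
letters in the other class form an admissible word.
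\end{proposition}

\begin{proof}
We begin with the second assertion. Suppose that ${\bf f}$ alternates on one
class, and let ${\bf f}'$ be the word formed by the other. A square of even
period $q$ in a progression of odd difference $d>0$ of ${\bf f}'$ occupies
positions $y+2id$, $0\le i<2q$, of ${\bf f}$. Since ${\bf f}$ has period $4$ on
the alternating class and $4\mid2q$, the positions $y+id$, $0\le i<4q$, carry a
square of period $2q$. This is impossible, so ${\bf f}'$ is admissible.

Next, every admissible infinite word alternates on a parity class from some
point on. Otherwise it would have infinitely many pairs of centres at odd
distance at most $5$. A two-sided limit taken along these pairs would have
centres of both parities, contrary to Proposition~\ref{twosided}.

Let $E$ be a parity class on which ${\bf f}$ eventually alternates. By the
first paragraph, the letters outside $E$ form a word with an admissible suffix.
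By the second, ${\bf f}$ therefore eventually alternates on a class $K$ modulo
$4$ disjoint from $E$.

Suppose that $f(x)$ disagrees with the eventual alternating pattern for some
$x\in E$. For all large odd $d$ we then have $f(x)=f(x+2d)$, and hence
$f(x+d)\ne f(x+3d)$. That is,
\[
f(y)=1-f(3y-2x)\qquad\text{for all large }y\notin E.
\]
If $y\notin E\cup K$, then $3y-2x\equiv y+2\pmod4$, so $3y-2x$ lies in $K$,
where ${\bf f}$ eventually has period $8$. Thus the whole word eventually has
period $8$, a contradiction. So ${\bf f}$ alternates on all of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
One direction follows from Theorem~\ref{known}. For the other, let ${\bf f}$ be
admissible. Repeated use of Proposition~\ref{onesided} gives sets
$\mathbb N=C_0\supset C_1\supset\cdots$, where $C_j$ is a residue class modulo
$2^j$, such that ${\bf f}$ alternates on the class $D_j=C_j\setminus C_{j+1}$
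modulo $2^{j+1}$. Let $\xi_j=\min C_j$, and let ${\bf p}$ be the paperfolding
word with
\[
p(2^j-1)=f(\xi_{j+2}+2^j)\qquad(j\ge0).
\]
Suppose that $t\ge0$ and $t+\xi_{J+1}\equiv-1\pmod{2^{J+1}}$. For $j<J$, both
$f(x)$ and $p(x+t)$ alternate on $D_j$, and they agree at $x=\xi_{j+2}+2^j$.
Hence $f(x)=p(x+t)$ for all $x\notin C_J$.

Fix a prefix of ${\bf f}$. For large $J$, none of its positions lies in $C_J$,
except possibly a single position $x_0$ that lies in every $C_j$. In that case
$x_0+t$ may be any large integer congruent to $-1$ modulo $2^{J+1}$. Since
${\bf p}$ takes both values on these integers, we can choose $t$ with
$p(x_0+t)=f(x_0)$. Thus the prefix is a subword of ${\bf p}$.
\end{proof}

\section{Avoiding squares in arithmetic progressions}\label{sec:squares}

Given a paperfolding word ${\bf p}$, define ${\bf v}$ by $v(4n)=2$,
$v(4n+2)=3$, and $v(2n+1)=1+3p(2n+1)$. Up to the names of the letters, $v(x)$
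is the pair $(x\bmod2,\,p(x))$. The following is
\cite[Theorem~11]{KRSS08}.

\begin{theorem}[Kao, Rampersad, Shallit, and Silva]\label{krss}
Each such word ${\bf v}$ avoids squares in odd progressions, and does not avoid
$r$-powers for any $r<2$.
\end{theorem}

Our main result is the converse, which is \cite[Conjecture~13]{KRSS08}.

\begin{theorem}\label{main}
An infinite word over four letters avoids squares in odd progressions if and
only if, after renaming its letters, it belongs to the orbit closure of one of
the words ${\bf v}$.
\end{theorem}

\begin{proof}
One direction follows from Theorem~\ref{krss}. Suppose that ${\bf w}$ avoids
squares in odd progressions. No letter occurs in positions of both parities,
since this would give a square of period $1$.

If ${\bf w}$ is constant on one parity class, then the other class forms a word
over fewer letters that avoids squares in odd progressions. Indeed, a square of
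period $q$ in that word would give one of period $2q$ in ${\bf w}$, as in the
proof of Proposition~\ref{onesided}. With at most three letters, some parity
class must be constant. By induction on the alphabet size, there is therefore
no such word over at most three letters.

Consequently ${\bf w}$ uses two letters in the even positions and two others in
the odd positions. After renaming, $w(x)=(x\bmod2,\,f(x))$ for a binary word
${\bf f}$. A square of even period in an odd progression of ${\bf f}$ is also a
square in ${\bf w}$, so ${\bf f}$ is admissible. By Theorem~\ref{binary}, there
is a paperfolding word ${\bf p}$ in which, for every $n$, the prefix of
${\bf f}$ of length $n$ occurs at some position $t_n$. Infinitely many $t_n$
have the same parity. Hence a single renaming turns every prefix of ${\bf w}$
into a subword of the corresponding word ${\bf v}$.
\end{proof}

We deduce \cite[Conjecture~12]{KRSS08}.

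\begin{corollary}\label{four}
For $r<2$, no infinite word over four letters avoids $r$-powers in odd
progressions. Thus $\RT(4)=2$.
\end{corollary}

\begin{proof}
Such a word ${\bf w}$ would avoid squares. Let ${\bf f}$, $C_j$, and $D_j$ be as
in the preceding proofs. Fix $j$ and take a large $x\in C_{j+2}$. The positions
$x\pm2^{j+1}$ are consecutive in $D_{j+1}$, so one of them carries the letter
$f(x)$. Hence $f(z)=f(z+2^{j+1})$ for some large $z\in C_{j+1}$. If
$0<|y-z|<2^j$, then $y\in D_i$ for some $i<j$, and so $f(y)=f(y+2^{j+1})$. Thus
${\bf w}$ contains a repetition of period $2^{j+1}$ and exponent $2-2^{-j-1}$.
For large $j$ this exceeds $r$.
\end{proof}

\section{Avoiding fractional powers}\label{sec:frac}

We now turn to exponents below $2$. The following construction extends that of
Carpi's word. For $M=2$ and $\rho=0$ it gives the word ${\bf v}$ of the ordinary
paperfolding word.

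\begin{theorem}\label{upper}
Let $M\ge2$ be a power of $2$.
\begin{itemize}
\item[(a)] There exists an infinite word over $2M$ letters that avoids
$(1+2/M)$-powers in odd progressions.
\item[(b)] If $\rho\le M$ is a power of $2$, there exists an infinite word over
$2M+\rho$ letters that avoids $(1+2/M-\rho/M^2)^+$-powers in odd progressions.
\end{itemize}
\end{theorem}

\begin{proof}
Put $H=M/\rho$ in (b), and put $\rho=0$, $H=\infty$ in (a). Let
$\beta_P(x)=\lfloor x/P\rfloor\bmod2$, so that adding an odd multiple of $P$ to
$x$ changes $\beta_P(x)$. We index the word by $x\ge1$ and set
$w(x)=(x\bmod M,\,b(x),\,c(x))$, where
\[
b(x)=\begin{cases}\beta_{\lambda(x)M}(x)&\text{if }\lambda(x)\le H,\\
\beta_{2\lambda(x)M}(x)&\text{otherwise,}\end{cases}
\qquad
c(x)=\begin{cases}\beta_{2HM}(x)&\text{if }\rho>0\text{ and }2H\mid x-1,\\
0&\text{otherwise.}\end{cases}
\]
At most $2M$ letters have $c=0$. If $c(x)=1$, then $x\equiv1\pmod{2H}$ and the
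first two components depend only on $x\bmod2M$. So at most $2M/(2H)=\rho$
letters have $c=1$.

Consider a repetition of period $q$ and length $q+\ell$ in a progression of odd
difference $d$. The first component shows that $M\mid q$. Write
$\lambda(q)=hM$, so that $qd$ is an odd multiple of $hM$. We consider three
cases.

Case 1: $h\le H$. Among any $2h$ consecutive terms of the progression is an $x$
with $\lambda(x)=h$. Then $\lambda(x+qd)=h$ and $b(x+qd)\ne b(x)$. Hence
$\ell\le2h-1$ and $\ell/q\le2/M-1/(hM)$. This is less than $2/M$ and at most
$2/M-\rho/M^2$.

Case 2: $h=2H$. Among any $h$ consecutive terms is an $x\equiv1\pmod{2H}$, and
then $c(x+qd)\ne c(x)$. Hence $\ell<h$ and $\ell/q<1/M\le2/M-\rho/M^2$.

Case 3: $h\ge4H$. Among any $h$ consecutive terms is an $x$ with
$\lambda(x)=h/2>H$, and then $b(x+qd)\ne b(x)$. Again $\ell/q<1/M$.
\end{proof}

The alphabet size in part (a) is optimal for every $M$.

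\begin{theorem}\label{lower}
Let $M\ge2$ be a power of $2$. An infinite word that avoids $(1+2/M)$-powers in
odd progressions has at least $2M$ letters.
\end{theorem}

\begin{proof}
Let ${\bf w}$ be a two-sided limit of the given word. We use the following
consequence of the hypothesis.
\begin{itemize}
\item[$(*)$] If $h$ is a power of $2$ and $d$ is odd, then among any $2h$
consecutive terms of a progression of difference $d$ is a $y$ with
$w(y)\ne w(y+hMd)$.
\end{itemize}
In this proof a \emph{class} is a residue class modulo $M$. Distinct classes
have no letter in common: if $w(x)=w(y)$ and $M\nmid y-x$, we obtain a
repetition of exponent $1+1/\lambda(y-x)\ge1+2/M$ in an odd progression.

Let $Z$ be the set of classes that carry only one letter. We write $x\in Z$ if
the class of $x$ is in $Z$. If the class of $x$ carries $k$ letters, its
\emph{weight} is $\wt(x)=\max(k-2,0)$. Let $W$ be the total weight of the $M$
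classes. The number of letters is $2M-|Z|+W$, so suppose to the contrary that
$W<|Z|$. After a translation, $0\in Z$. Let $H$ be the largest divisor of $M$
such that $Z$ consists of multiples of $H$.

For a power of two $t\le M/2$, the map $d\mapsto td$ is $t$-to-one from the odd
classes onto the classes of odd multiples of $t$. If $t<h$ are powers of $2$,
there are $h/t$ integers $i$ with $0<|i|<h$ and $\lambda(i)=t$. Hence, for every
$x$ and every power of two $h\le M/2$,
\begin{align}
\sum_d\sum_{0<|i|<h}\wt(x+id)&\le hW,\label{count1}\\
\#\{d:x+hd\in Z\}&=h\cdot\#\{z\in Z:z\equiv x+h\ (\mathrm{mod}\ 2h)\},
\label{count2}
\end{align}
where $d$ runs over the odd classes and $z$ over classes. We need two lemmas.

\begin{lemma}\label{periodic}
If the class of $x$ has weight $0$ and $\lambda(x)<H$, then ${\bf w}$ has period
$2\lambda(x)M$ on this class.
\end{lemma}

\begin{proof}
We use induction on $h=\lambda(x)$. By (\ref{count2}), there are $h|Z|>hW$ odd
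classes $d$ with $x+hd\in Z$. By (\ref{count1}), one of them satisfies
$\wt(x+id)=0$ for all $0<|i|<h$. Let $y\equiv x$ and $e\equiv d\pmod M$, and
apply $(*)$ to the terms $y+ie$, $-h<i\le h$. The last term lies in $Z$. For
$0<|i|<h$ we have $\lambda(y+ie)=\lambda(i)<h$, so by induction ${\bf w}$ has
period $hM$ on the class of this term. Only $i=0$ remains, and therefore
$w(y)\ne w(y+hMe)$.

The class of $x$ carries two letters, so ${\bf w}$ has period $2hMe$ on it.
Taking the coprime values $e=d$ and $e=d+M$ gives the period $2hM$.
\end{proof}

If $H=M$, then $|Z|=1$ and $W=0$, so Lemma~\ref{periodic} makes ${\bf w}$
periodic, which is impossible. Thus $H<M$, and $Z$ contains both even and odd
multiples of $H$. We may therefore choose $c\in Z$ so that at least half of the
classes in $Z$ are congruent to $c+H$ modulo $2H$. For odd $d$, put
\[
S(d)=\sum_{0<|i|<H}\wt(c+id).
\]

\begin{lemma}\label{triangle}
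If $c+Hd\in Z$, then $S(d)\ge1$. If also $c-Hd\in Z$, then $S(d)\ge2$.
\end{lemma}

\begin{proof}
If $c+Hd\in Z$ and $S(d)=0$, then by Lemma~\ref{periodic} the word has period
$HM$ on the class of each $c+id$, $-H<i\le H$. This contradicts $(*)$.

Now suppose that $c\pm Hd\in Z$ and $S(d)=1$. Replacing $d$ by $-d$ if
necessary, we may assume that the term of positive weight is $r=c+ad$ with
$0<a<H$. Its class carries three letters. Put $b=H-a$. We claim that, for all
$y\equiv r$ and $e\equiv d\pmod M$,
\begin{equation}\label{three}
w(y)\ne w(y+nMe)\qquad\text{for }n\in\{a,b,H\}.
\end{equation}
For $-H<j\le H$, let $y_j=y+(j-a)e$, which lies in the class of $c+jd$. Write
$n=tm$ with $t=\lambda(n)$. Consider the $2t$ indices
\[
\begin{array}{ll}
j=im,\quad -t<i\le t,&\text{if $n=a$ or $n=H$},\\
j=H-im,\quad 0\le i<2t,&\text{otherwise}.
\end{array}
\]
They lie in $(-H,H]$ and include $a$, and those other than $0$, $a$, and $H$
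satisfy $\lambda(j)<t$. Since $y_0,y_H\in Z$, Lemma~\ref{periodic} shows that
${\bf w}$ has period $tM$ on the class of each selected $y_j$ with $j\ne a$. Now
$(*)$, with $h=t$ and difference $me$, proves (\ref{three}).

Let $\varphi(u)=w(r+Mu)$. By (\ref{three}), $\varphi$ takes all three of its
values on each of the triples
\[
\{u,\,u+ae,\,u+He\},\quad\{u,\,u+be,\,u+He\},\quad
\{u+ae,\,u+He,\,u+(H+a)e\}.
\]
Comparing the first triple with the other two gives
$\varphi(u+ae)=\varphi(u+be)$ and $\varphi(u)=\varphi(u+(H+a)e)$ for all $u$.
So $\varphi$ is invariant under translation by $(a-b)e+(H+a)e=3ae$. Taking
$e=d$ and $e=d+M$, we see that it has period $3a$. But we may also choose
$e\equiv d\pmod M$ divisible by $3$. Then $\varphi(u+ae)=\varphi(u)$, contrary
to (\ref{three}).
\end{proof}

To finish the proof of Theorem~\ref{lower}, note that by Lemma~\ref{triangle},
$S(d)$ is at least the number of the two positions $c\pm Hd$ that lie in $Z$.
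Summing over the odd classes $d$ and using (\ref{count1}) and (\ref{count2}), we
obtain
\[
HW\ge\sum_dS(d)\ge2\,\#\{d:c+Hd\in Z\}\ge H|Z|.
\]
This contradicts $W<|Z|$.
\end{proof}

\begin{corollary}\label{threshold}
Let $s\ge0$. The least alphabet over which $(1+2^{-s})$-powers are avoidable in
odd progressions has $2^{s+2}$ letters. Moreover,
\[
\RT(k)=1+2^{-s}\qquad\text{for }3\cdot2^s\le k<4\cdot2^s.
\]
\end{corollary}

\begin{proof}
Theorems~\ref{upper}(a) and~\ref{lower} with $M=2^{s+1}$ give the first
assertion, and hence the lower bound on $\RT(k)$. For $s\ge1$, the upper bound
is Theorem~\ref{upper}(b) with $\rho=M=2^s$. For $s=0$, it follows from
\cite[Theorem~14]{KRSS08}, which gives a ternary word avoiding $2^+$-powers in
odd progressions.
\end{proof}

For example, $\RT(6)=\RT(7)=3/2$. Theorem~\ref{upper}(b) also gives
$\RT(5)\le7/4$, so Corollary~\ref{four} does not extend to five letters.

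For general $k\ge4$, let $M$ be the power of $2$ with $2M\le k<4M$, and let
$\rho$ be the largest power of $2$ not exceeding $k-2M$, with $\rho=0$ if
$k=2M$. We have shown that
\[
1+\frac1M\le\RT(k)\le1+\frac2M-\frac{\rho}{M^2},
\]
and that the upper bound is exact when $k\ge3M$ or $k=4$. We do not know whether
it is exact for the other values of $k$.

\section{Avoiding powers in higher dimensions}\label{sec:dim}

An \emph{$n$-dimensional word} is a map from $\mathbb N^n$ to a finite alphabet.
Its \emph{lines} are the words read at consecutive points $x+tu$, where
$u\in\mathbb Z^n$ and $\gcd(u_1,\ldots,u_n)=1$. The \emph{Thue threshold} of
$\mathbb N^n$ \cite{Gry08} is the least alphabet size for which there are an
integer $K$ and an $n$-dimensional word with no $K$-power in any line. For the
related problem of collinear points at unit distances in $\mathbb R^n$,
D\c{e}bski et al.\ \cite{Deb20} showed that two colours suffice.

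\begin{theorem}\label{lattice}
For every $n\ge1$, the Thue threshold of $\mathbb N^n$ is $2$.
\end{theorem}

\begin{proof}
One letter clearly does not suffice. Choose an odd prime $p$ with
$np^{2n}(1-1/n)^p<1$. The space $\mathbb F_p^n$ has at most $p^{2n}$ affine
lines. So, with positive probability, a uniformly random map
$\psi:\mathbb F_p^n\to\{1,\ldots,n\}$ takes every value on every affine line.
Fix such a map and a paperfolding word ${\bf f}$, and define
\[
w(x)=f(x_i),\qquad\text{where }i=\psi(x\bmod p).
\]

Suppose that the letters $w(x+tu)$, $0\le t<4pq$, of some line have period $q$.
Some coordinate $u_i$ is odd, and $u\not\equiv0\pmod p$. Choose $0\le t_0<p$
with $\psi((x+t_0u)\bmod p)=i$. The letters at $t=t_0+pm$, $0\le m<4q$, are
\[
f(x_i+t_0u_i+mpu_i),
\]
and they have period $q$ in $m$. Since $pu_i$ is odd, they form a square of
period $2q$ in an odd progression of ${\bf f}$, contrary to
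Theorem~\ref{known}. Thus no line of ${\bf w}$ contains a $4p$-power.
\end{proof}

\end{document}
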